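\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,tikz-cd,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\Tow}{\mathsf S}
\newcommand{\I}{\mathfrak I}
\newcommand{\KK}{\mathbb K}
\newcommand{\ground}{\mathbf k}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dgcat}{dgCat}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\begin{abstract}
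Chuang and Lazarev showed that killing a morphism in a pretriangulated dg category amounts to inverting an adjacent morphism of a triangle on one side. We compute the resulting homotopy category, for any family of morphisms and over any commutative ring, by a calculus of one-sided fractions extending Verdier's. Over a field, the calculus exists in every triangulated category, and its left and right versions agree. Applications include criteria for two one-sided localizations to be equivalent and a description of the kernels of exact functors on algebraic triangulated categories.
\end{abstract}
\title{A calculus of fractions for one-sided localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
There are two familiar ways to form a quotient of a triangulated category. Verdier \cite{Verdier} writes the morphisms of the quotient as fractions. Drinfeld \cite{Drinfeld}, following a different construction by Keller \cite{Keller}, takes a dg enhancement and adjoins a contracting homotopy for each object that is to disappear. The two procedures give the same homotopy category \cite[Theorem 3.4]{Drinfeld}. This is what makes the dg quotient computable, and it shows that its homotopy category does not depend on the enhancement.

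Chuang and Lazarev \cite{CL} refined the second procedure. For a closed morphism $v$ of a dg category $\C$, they form $\C/v$ by adjoining $w$ with $dw=v$. They also form the right localization $R_x(\C)$ at a closed morphism $x$ by adjoining a closed $y$ and a homotopy $u$ with $du=xy-1$, and dually the left localization. Their main theorem \cite[Theorem 6.1]{CL} says that a triangle
\[
A\xrightarrow{\ x\ }B\xrightarrow{\ v\ }C\xrightarrow{\ s\ }\Sigma A
\]
in a pretriangulated $\C$ gives weak equivalences
\begin{equation}\label{eq:CL}
R_x(\C)\simeq\C/v\simeq L_s(\C)
\end{equation}
under $\C$. The proof compares universal properties. It does not say what the morphisms in the common homotopy category are, which morphisms of $\C$ become zero there, or what role the enhancement plays. To our knowledge, general answers were available only for Drinfeld quotients.

Our main result, Theorem \ref{thm:main}, strengthens (\ref{eq:CL}) by identifying the homotopy category of all three terms. We describe it here for a single $v$, although it holds for any family $V$ of morphisms. Put $\T=H_0\C$. A \emph{tower} over an object $X$ is a finite chain $Z\to\dots\to X$ in $\T$ of homotopy pullbacks of morphisms $P\otimes x$, where $P$ is a finite free complex over the ground ring. A right inverse of $x$ determines a section $\sigma_Z\colon X\to Z$ of every tower. We prove that the towers over $X$, with suitable morphisms, form a cofiltered category $\Tow_X$, and that
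\begin{equation}\label{eq:intro}
\varinjlim_{Z\in\Tow_X^{\op}}\T(Z,Y)\ \cong\ H_0(\C/v)(X,Y),\qquad g\mapsto g\sigma_Z.
\end{equation}
There is a dual formula in terms of $s$. For $v=1_B$ these are Verdier's right and left fractions, and we recover Drinfeld's theorem.

Over a field, the left side of (\ref{eq:intro}) involves only the linear triangulated category $\T$. We show that no enhancement is then needed at all: right and left fractions exist in every linear triangulated category and give the same result (Theorem \ref{thm:tri}). This extends the homotopy category version of (\ref{eq:CL}) to arbitrary triangulated categories over a field.

Formula (\ref{eq:intro}) determines the morphisms that vanish in $\C/V$. It also gives necessary and sufficient conditions for $\C/V$ to be equivalent to another $\C/V'$, or to a Drinfeld quotient (Theorem \ref{thm:compare}); the factorization of the Drinfeld quotient in \cite[Corollary 6.3]{CL} is one instance. Another application concerns ideals. Meyer and Nest \cite[Section 2.5]{MN} asked whether the kernel of a stable homological functor is always the kernel of an exact functor, and gave a counterexample. For algebraic triangulated categories we find exactly which ideals are such kernels (Theorem \ref{thm:ideals}).

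Two natural strengthenings are false. Over a general ring, the functors $P\otimes-$ cannot be omitted from the data determining $H_0(\C/V)$. Over a field, independence of the enhancement can fail for the triangulated hull of $\C/V$.

Several ingredients come from elsewhere. Underived one-sided inversion goes back to work of Cohn and Bergman; see \cite{Bergman}. For pullback-stable classes in ordinary categories, sections and retractions are adjoined by means of spans in \cite{HST}. Our main proof uses Quillen's small object argument while remembering the chosen lifts, as in Garner's version \cite{Garner}, together with the classical fact that character duality splits pure exact sequences. Kernels of homological functors are studied in \cite{Beligiannis, Krause, MN}, and the idempotent ones underlie Krause's generalization of the Verdier quotient \cite{Krause}. No idempotency is assumed here.

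Section 2 introduces towers and fractions. Section 3 constructs the calculus in a triangulated category over a field, and Section 4, which is independent of it, proves the main theorem. The applications are in Section 5 and the two counterexamples in Section 6.

\subsection{Notation and conventions}
The ground ring $\ground$ is commutative, complexes are graded homologically, and dg categories and triangulated categories are small. A \emph{finite complex} is a bounded complex of finitely generated free $\ground$-modules. A complex is \emph{flat} if it is a filtered colimit of finite complexes. By \cite[Theorem 1.1]{CH}, this is equivalent to being K-flat with flat terms. In particular, filtered colimits of flat complexes are flat.

As in \cite{CL}, constructions are applied to dg categories with flat morphism complexes, and equivalences are taken in the undercategory $\C\downarrow\dgcat$ of the model category of \cite{Tabuada}. Throughout, $\C$ is a flat dg category with finite direct sums, shifts and cones in the strict sense. Every pretriangulated dg category is quasi-equivalent to one of these, namely the twisted complexes over a cofibrant resolution. A $\C$-module is a covariant dg functor from $\C$ to complexes. For a finite complex $P$ and an object $X$ there is an object $P\otimes X$, and every dg functor preserves it; thus $M(P\otimes X)=P\otimes M(X)$ for a module $M$. Triangles are always distinguished.

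\section{Towers and fractions}
In this section we define the fractions and show that they imply a universal property. We treat two situations together.
\begin{itemize}
\item[(dg)] The ring $\ground$ is arbitrary and $\T=H_0\C$.
\item[(tr)] The ring $\ground$ is a field and $\T$ is any $\ground$-linear triangulated category. Here we put $P\otimes X=\bigoplus_nH_n(P)\otimes\Sigma^nX$.
\end{itemize}
Fix a family $V=(v_i)_{i\in I}$ of morphisms, with triangles
\[
K_i\xrightarrow{\ j_i\ }A_i\xrightarrow{\ x_i\ }B_i\xrightarrow{\ v_i\ }C_i=\Sigma K_i,
\]
and put $s_i=-\Sigma j_i$. Let $\PP$ be the additive category whose objects are families $P=(P_i)_{i\in I}$ of finite complexes, almost all zero, and whose morphisms are families of homotopy classes of chain maps. We take it to be small. The formula $A_P=\bigoplus_iP_i\otimes A_i$ defines an additive functor $\PP\to\T$, written $\theta\mapsto A_\theta$ on morphisms. Defining $K_P$ and $B_P$ in the same way, we obtain triangles
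\[
K_P\xrightarrow{\ j_P\ }A_P\xrightarrow{\ x_P\ }B_P\xrightarrow{\ v_P\ }\Sigma K_P,
\]
natural in $P$. The morphism $\Sigma^{-1}v_P$ is isomorphic to $v_{\Sigma^{-1}P}$.

\begin{defi}
A \emph{step} over $X$, attached to a morphism $b\colon X\to B_P$, is a morphism of triangles
\begin{equation}\label{eq:step}
\begin{tikzcd}
K_P\arrow[r,"e"]\arrow[d,equal]&Z\arrow[r,"f"]\arrow[d,"a"]&X\arrow[r,"v_Pb"]\arrow[d,"b"]&\Sigma K_P\arrow[d,equal]\\
K_P\arrow[r,"j_P"]&A_P\arrow[r,"x_P"]&B_P\arrow[r,"v_P"]&\Sigma K_P.
\end{tikzcd}
\end{equation}
A \emph{tower} over $X$ is a sequence of steps $Z=Z_n\to\dots\to Z_0=X$, with $n\geq0$. We denote it by $Z$, write $P^m,e_m,f_m,a_m,b_m$ for the data of its $m$th step, and let $p_m\colon Z\to Z_m$ be the projection. Put
\[
f_Z=p_0\colon Z\to X,\qquad P_Z=\bigoplus_mP^m,\qquad a_Z=(a_mp_m)_m\colon Z\to A_{P_Z}.
\]
A morphism $Z\to A_Q$ is \emph{marked} if it equals $A_\theta a_Z$ for some $\theta\colon P_Z\to Q$ in $\PP$. A \emph{refinement} of towers over $X$ is a morphism $h\colon Z'\to Z$ in $\T$ such that $f_Zh=f_{Z'}$ and $a_Zh$ is marked.
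\end{defi}

A step attached to $b$ exists for every $b$. Marked morphisms are closed under sums, differences, composition with the $A_\theta$ and precomposition with refinements. In particular, towers over $X$ and refinements form a category $\Tow_X$. If $Z$ is a tower over $X$ and $W$ is a tower over the object $Z$, concatenation makes $W$ a tower over $X$, and the projection $W\to Z$ is a refinement.

\begin{lem}\label{lem:base}
\begin{enumerate}
\item In a step \textup{(\ref{eq:step})}, let $g\colon W\to X$ and $\alpha\colon W\to A_P$ satisfy $bg=x_P\alpha$. Then there is $h\colon W\to Z$ with $fh=g$ and $ah=\alpha$.
\item Given a tower $Z$ over $X$ and $g\colon W\to X$, there are a tower $W'$ over $W$ and $g'\colon W'\to Z$ with $P_{W'}=P_Z$, $f_Zg'=gf_{W'}$ and $a_Zg'=a_{W'}$.
\item Any two towers over $X$ have a common refinement.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $v_Pbg=0$, we have $g=fh_0$ for some $h_0$. Then $x_P(\alpha-ah_0)=0$, so $\alpha-ah_0=j_Pc$ for some $c$. Take $h=h_0+ec$.

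(2) For a single step, let $W'$ be a step attached to $bg$ and apply (1) to $gf_{W'}$ and $a_{W'}$. For a tower, repeat this at each step.

(3) Apply (2) with $W$ the second tower and $g=f_W$, and concatenate.
\end{proof}

\begin{defi}
A \emph{split functor} is a homological functor $F\colon\T\to\A$ to an abelian category, together with morphisms $y_P\colon FB_P\to FA_P$, natural in $P\in\PP$, such that $F(x_P)y_P=1$. A morphism with target $FA_P$ is \emph{horizontal} if it factors through $y_P$, or equivalently if it is fixed by $y_PF(x_P)$.
\end{defi}

If $\ground$ is a field and $F$ is $\ground$-linear, a splitting is just a choice of a right inverse for each $F(\Sigma^nx_i)$, $n\in\mathbb Z$.

\begin{lem}\label{lem:section}
Let $F$ be a split functor and $Z$ a tower over $X$. For every $\xi\colon O\to FX$ there is a unique $\zeta\colon O\to FZ$ such that $F(f_Z)\zeta=\xi$ and $F(a_Z)\zeta$ is horizontal.
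\end{lem}
\begin{proof}
Horizontality can be tested on the summands $A_{P^m}$, so it suffices to treat one step. All $F(x_Q)$ are epimorphisms, whence $F(v_P)=0$ and $F(\Sigma^{-1}v_P)=0$. Thus $F$ turns the rows of (\ref{eq:step}) into short exact sequences with the same kernel, and $FZ$ is the fibre product of $FX$ and $FA_P$ over $FB_P$. The two conditions say that $\zeta$ has components $\xi$ and $y_PF(b)\xi$.
\end{proof}

Write $\sigma^F_Z\colon FX\to FZ$ for the lift of the identity. By uniqueness, the section of a concatenation is the composite of the two sections, and
\begin{equation}\label{eq:natural}
F(h)\sigma^F_{Z'}=\sigma^F_Z,\qquad F(g')\sigma^F_{W'}=\sigma^F_ZF(g)
\end{equation}
for a refinement $h\colon Z'\to Z$ and for $g,g'$ as in Lemma \ref{lem:base}(2). The step $A_P\to B_P$ with $a=1$ and $b=1$ has section $y_P$.

\begin{defi}\label{def:fractions}
Let $\T\to\E$ be an additive functor that is the identity on objects, and let $y_P\in\E(B_P,A_P)$ be morphisms making $Y\mapsto\E(-,Y)$ a split functor from $\T$ to additive presheaves on $\E$. Lemma \ref{lem:section} then gives morphisms $\sigma_Z\in\E(X,Z)$. We call $\E$ a \emph{category of right fractions} for $V$ if every $\Tow_X$ is cofiltered and the maps
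\[
\varinjlim_{Z\in\Tow_X^{\op}}\T(Z,Y)\longrightarrow\E(X,Y),\qquad g\mapsto g\sigma_Z,
\]
are bijective. A \emph{category of left fractions} is the opposite of a category of right fractions for $V$ in $\T^{\op}$, where the $s_i$ take over the role of the $x_i$.
\end{defi}

Fractions are composed inside $\T$. Let $W$ and $Z$ be towers over $X$ and $Y$, and let $g\colon W\to Y$ and $l\colon Z\to Y'$. Choose $W'$ and $g'$ by Lemma \ref{lem:base}(2), and regard $W'$ as a tower over $X$. Then (\ref{eq:natural}) gives
\begin{equation}\label{eq:compose}
(l\sigma_Z)(g\sigma_W)=(lg')\sigma_{W'}.
\end{equation}
So a category of right fractions, if it exists, is determined by $\T$, the given triangles and the functors $P\otimes-$.

\begin{prop}\label{prop:universal}
Let $\E$ be a category of right fractions. Every split functor $F\colon\T\to\A$ has a unique additive extension $\bar F\colon\E\to\A$ that preserves the morphisms $y_P$.
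\end{prop}
\begin{proof}
In $\E$ we have $f_Z\sigma_Z=1$ and $a_Z\sigma_Z=y_{P_Z}x_{P_Z}a_Z\sigma_Z$. By Lemma \ref{lem:section}, an extension must therefore satisfy $\bar F(g\sigma_Z)=F(g)\sigma_Z^F$. Conversely, by (\ref{eq:natural}) this formula defines additive maps on the colimits. They respect composition, because (\ref{eq:compose}) also holds for the sections $\sigma^F$. The towers of length zero show that $\bar F$ extends $F$, and the steps $A_P\to B_P$ show that it preserves the $y_P$.
\end{proof}

\section{One-sided fractions in triangulated categories}
This section is set in situation (tr). What we need from the field is that $\PP$ is semisimple: every object is a finite sum of simple ones, and a nonzero morphism to a simple object has a right inverse. This allows a form of Gaussian elimination in towers.

\begin{lem}\label{lem:eliminate}
Let $Z$ be a tower over $X$ and let $\alpha\colon Z\to A_Q$ be marked, with $x_Q\alpha=0$. Then $\alpha h=0$ for some refinement $h\colon W\to Z$.
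\end{lem}
\begin{proof}
The hypotheses survive refinement, so we may treat the components of $\alpha$ in turn and assume that $Q$ is simple and $\alpha\neq0$. Write $\alpha=\sum_lA_{\theta_l}a_lp_l$. Let $m$ be the largest index with $\theta_m\neq0$, and choose $\tau\colon Q\to P^m$ with $\theta_m\tau=1$. Since $x_{P^m}A_\tau\alpha=B_\tau x_Q\alpha=0$, Lemma \ref{lem:base}(1) provides $q\colon Z\to Z_m$ with
\[
f_mq=p_{m-1},\qquad a_mq=a_mp_m-A_\tau\alpha.
\]
Apply Lemma \ref{lem:base}(2) to $q$ and to the part of the tower $Z$ lying over $Z_m$. We obtain a tower $W$ over $Z$, with projection $f$, and a morphism $h\colon W\to Z$ with $p_mh=qf$. Regard $W$ as a tower over $X$. For $l>m$ the morphism $a_lp_lh$ is marked by construction. Moreover,
\[
p_lh=p_lf\quad(l<m),\qquad a_mp_mh=(a_mp_m-A_\tau\alpha)f.
\]
Hence $h$ is a refinement, and $\alpha h=\alpha f-A_{\theta_m\tau}\alpha f=0$.
\end{proof}

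\begin{lem}\label{lem:cofiltered}
The category $\Tow_X$ is cofiltered.
\end{lem}
\begin{proof}
It is nonempty, and common refinements exist by Lemma \ref{lem:base}(3). Let $h$ be the difference of two refinements $W\to Z$. We show by induction on $m$ that $p_mh$ vanishes after refining $W$. For $m=0$ it vanishes already.

Suppose that $p_{m-1}h=0$ and write $P=P^m$. The morphism $a_mp_mh$ is marked, and $x_Pa_mp_mh=b_mp_{m-1}h=0$. By Lemma \ref{lem:eliminate} we may assume that $a_mp_mh=0$. Since $f_mp_mh=0$, we have $p_mh=e_mc$ for some $c\colon W\to K_P$, and $j_Pc=a_me_mc=0$. Thus $c$ factors through $\Sigma^{-1}v_P$. Up to an isomorphism of its target, $c$ is therefore $v_{\Sigma^{-1}P}b$ for some $b\colon W\to B_{\Sigma^{-1}P}$. The projection of a step attached to $b$ is a refinement of $W$ that annihilates $c$, and hence $p_mh$.
\end{proof}

\begin{theorem}\label{thm:tri}
Let $\T$ be a triangulated category, linear over a field, and let $V$ be any family of morphisms in $\T$. Then $V$ has a category of right fractions $R_{\mathbf x}(\T)$ and a category of left fractions $L_{\mathbf s}(\T)$, and there is a canonical isomorphism
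\[
R_{\mathbf x}(\T)\cong L_{\mathbf s}(\T)
\]
under $\T$.
\end{theorem}
\begin{proof}
Put $G_X=\varinjlim\T(Z,-)$, the colimit being over $\Tow_X^{\op}$. By Lemma \ref{lem:cofiltered} this is a homological functor. The classes of marked morphisms form a subgroup of $G_X(A_P)$, functorial in $P$. Its map to $G_X(B_P)$ is surjective, as one sees by adding a step, and injective by Lemma \ref{lem:eliminate}. The inverse maps make $G_X$ a split functor whose horizontal elements are the marked classes.

Let $F$ be a split functor to abelian groups and let $\xi\in FX$. The formula $[g]\mapsto F(g)\sigma_Z^F\xi$ defines a natural transformation $G_X\to F$ taking $[1_X]$ to $\xi$. It takes marked classes to horizontal elements, so it commutes with the splittings. It is the only such transformation, because Lemma \ref{lem:section} forces $[1_Z]\in G_X(Z)$ to go to $\sigma_Z^F\xi$. Thus $G_X$ corepresents $F\mapsto FX$ on the category of split functors to abelian groups.

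Define $\E(X,Y)$ to be the group of operations $FX\to FY$ that are natural on this category. We obtain a category $\E$ under $\T$ containing the operations $y_P$. By the Yoneda lemma $\E(X,-)=G_X$, with $g\sigma_Z$ corresponding to $[g]$. So $\E$ is a category of right fractions. Applying this construction to $\T^{\op}$ gives a category of left fractions.

By the dual of Proposition \ref{prop:universal}, $L_{\mathbf s}(\T)$ is universal for homological functors $F$ equipped with natural left inverses $r_P$ of the $F(j_P)$. In the presence of either the $r_P$ or the $y_P$, the sequences
\[
0\to FK_P\to FA_P\to FB_P\to0
\]
are exact, and the two structures determine each other through $y_PF(x_P)+F(j_P)r_P=1$. Hence $R_{\mathbf x}(\T)$ and $L_{\mathbf s}(\T)$ have the same universal property. Each is a full subcategory of an abelian category, by the Yoneda embedding or its dual, in such a way that the functor from $\T$ is split. The universal properties therefore give functors in both directions, and these are mutually inverse by uniqueness.
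\end{proof}

\section{One-sided fractions in pretriangulated categories}
We now turn to situation (dg), over an arbitrary ring $\ground$. Represent the $v_i$ by closed morphisms of degree zero and take $A_i=\Sigma^{-1}\operatorname{Cone}(v_i)$; any triangle on $v_i$ is isomorphic to the resulting one.

Let $\D=\C/V$ be obtained by freely adjoining $w_i\colon B_i\to C_i$ with $dw_i=v_i$. As a graded module,
\begin{equation}\label{eq:words}
\D(X,Y)=\C(X,Y)\oplus\bigoplus_{n\geq1}\ \bigoplus_{i_1,\dots,i_n}\C(C_{i_n},Y)\otimes w_{i_n}\otimes\C(C_{i_{n-1}},B_{i_n})\otimes\dots\otimes w_{i_1}\otimes\C(X,B_{i_1}).
\end{equation}
Let $R_{\mathbf x}(\C)$ be obtained by adjoining closed $y'_i\colon B_i\to A_i$ and endomorphisms $u_i$ of $B_i$ with $du_i=x_iy'_i-1$. Define $L_{\mathbf s}(\C)$ dually. We begin with a strict form of the comparison in \cite[Theorem 6.1]{CL}.

\begin{lem}\label{lem:strict}
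The dg category $\D$ is obtained from $\C$ by universally adjoining closed morphisms $y_i\colon B_i\to A_i$ of degree zero with $x_iy_i=1$. There are quasi-equivalences $R_{\mathbf x}(\C)\leftarrow\D\to L_{\mathbf s}(\C)$ under $\C$.
\end{lem}
\begin{proof}
We omit the index $i$. Disregarding differentials, $A=K\oplus B$. The inclusion $\bar y\colon B\to A$ satisfies $x\bar y=1$ and $d\bar y=j\tilde v$, where $\tilde v$ is $\pm v$ viewed as a morphism $B\to K$ of degree $-1$. In any dg category under $\C$, a section of $x$ has the form $\bar y-j\tilde w$ for a unique $\tilde w\colon B\to K$ of degree zero. It is closed exactly when $d\tilde w=\tilde v$. This proves the first assertion.

The substitution
\begin{equation}\label{eq:substitution}
y=y'-d(\bar yu)
\end{equation}
identifies pairs $(y',u)$ satisfying $dy'=0$ and $du=xy'-1$ with pairs $(y,u)$ in which $y$ is a closed section of $x$ and $u$ is arbitrary of degree one. So $R_{\mathbf x}(\C)$ is obtained from $\D$ by freely adjoining the $u_i$ and their differentials. Each new summand of a morphism complex has a contractible tensor factor, spanned by some $u_i$ and $du_i$. Hence $\D\to R_{\mathbf x}(\C)$ is a quasi-equivalence. The argument for $L_{\mathbf s}(\C)$ is dual.
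\end{proof}

The morphisms $y_P=\bigoplus_iP_i\otimes y_i$ of $H_0\D$ are natural in $P$, and each $H_0\D(X,-)$ is homological on $\T$ because $\D(X,-)$ is a $\C$-module. We are thus in the setting of Definition \ref{def:fractions}, and every tower has a section $\sigma_Z$ in $H_0\D$.

Elimination is not available over a general ring, and we use character duality in its place. Write $M^*=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. The double dual is an exact $\ground$-linear dg functor that commutes with homology, and the natural map $\delta\colon M\to M^{**}$ is injective. Injectivity for $\coker\Phi$ has the following consequence.
\begin{equation}\label{eq:descent}
\text{If $\Phi$ is a map of $\ground$-modules and $\delta(m)\in\im\Phi^{**}$, then $m\in\im\Phi$.}
\end{equation}
We also need a standard fact about purity.

\begin{lem}\label{lem:pure}
Let $p\colon N\to L$ be a chain map with $L$ flat. If every chain map from a finite complex to $L$ lifts to $N$, then $p^{**}$ has a section that is a chain map.
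\end{lem}
\begin{proof}
Write $L$ as a filtered colimit of finite complexes and pull $p$ back to each of them. This exhibits $0\to N'\to N\to L\to0$, where $N'=\ker p$, as a filtered colimit of split exact sequences of complexes. For complexes $E$ and $M$, the chain maps $E\to M^*$ are the characters of
\[
\coker\bigl(d\colon(E\otimes M)_1\to(E\otimes M)_0\bigr).
\]
This cokernel is additive in $M$ and commutes with filtered colimits, so it takes $N'\to N$ to an injection. Hence every chain map $E\to N'^*$ lifts to $N^*$. Taking $E=N'^*$ shows that $0\to L^*\to N^*\to N'^*\to0$ splits. Now dualize again.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\C$ be a pretriangulated dg category over a commutative ring, and let $V$ be any family of morphisms of $\T=H_0\C$. The common homotopy category of $R_{\mathbf x}(\C)$, $\C/V$ and $L_{\mathbf s}(\C)$ is both a category of right fractions and a category of left fractions for $V$. In particular, every $\Tow_X$ is cofiltered,
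\[
H_0(\C/V)(X,Y)\cong\varinjlim_{Z\in\Tow_X^{\op}}\T(Z,Y),
\]
with composition given by \textup{(\ref{eq:compose})}, and every split functor on $\T$ extends uniquely to $H_0(\C/V)$ so as to preserve the $y_P$.
\end{theorem}
\begin{proof}
Since $\D^{\op}=\C^{\op}/V$, it suffices to treat right fractions. Fix $X$. We shall prove two statements.
\begin{enumerate}
\item[(a)] Every element of $H_0\D(X,Y)$ has the form $g\sigma_Z$.
\item[(b)] If $g\sigma_Z=0$, then $gh=0$ for some refinement $h\colon Z'\to Z$.
\end{enumerate}
By (\ref{eq:natural}), statement (b) applies to the difference of two parallel refinements. Together with Lemma \ref{lem:base}(3), this shows that $\Tow_X$ is cofiltered. Then (a) and (b) give the colimit formula, and Proposition \ref{prop:universal} gives the last assertion.

\smallskip
\emph{A module built from towers.} Put $U^0=\C(X,-)$. Form $U^{n+1}$ from $U^n$ by attaching a cell $c$ for every pair consisting of $P^c\in\PP$ and a cycle $b_c\in U^n(B_{P^c})$ of degree zero. To attach $c$ is to take the pushout of $\C(B_{P^c},-)\to\C(A_{P^c},-)$ along $b_c$. This freely adjoins a cycle $a_c$ with $x_{P^c}a_c=b_c$, and adds a summand $\C(K_{P^c},-)$ to the underlying graded module. Let $U=\bigcup_nU^n$.

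Each $b_c$ involves finitely many cells, all from earlier stages. So $U$ is the directed union of submodules $U_\lambda$, each obtained from $U^0$ by attaching finitely many cells one after another. Attaching a cell to $\C(W,-)$ along $b\colon W\to B_P$ gives $\C(W',-)$, where $W'=\Sigma^{-1}\operatorname{Cone}(v_Pb)$ is the strict pullback of $x_P$ along $b$. Its image in $\T$ is a step. Therefore
\[
U_\lambda=\C(Z_\lambda,-)
\]
for a tower $Z_\lambda$ over $X$. Under this identification $1_X\in U^0(X)$ is $f_{Z_\lambda}$, and the $a_c$ are the components of $a_{Z_\lambda}$.

The cycle $a_c$ is the same as a family of chain maps $(P^c_i)^\vee\to U(A_i)$, where $\vee$ denotes the $\ground$-linear dual. Summing over all cells gives
\[
\nu_i\colon N_i=\bigoplus_c(P_i^c)^\vee\longrightarrow U(A_i).
\]
For $Q\in\PP$ put $N_Q=\bigoplus_iQ_i\otimes N_i$, and let $\nu_Q\colon N_Q\to U(A_Q)$ be the induced map. On homology,
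\begin{equation}\label{eq:marks}
H_0N_Q=\bigoplus_c\PP(P^c,Q),\qquad\nu_Q\bigl((\theta_c)_c\bigr)=\sum_cA_{\theta_c}a_c.
\end{equation}

\smallskip
\emph{An action of $\D$ on the double dual.} The complex $U(B_i)$ is the directed union of the $\C(Z_\lambda,B_i)$, so it is flat. A chain map from a finite complex to $U(B_i)$ lands in some $U^n(B_i)$. It is then the attaching map of a cell, and so lifts through $x_i\nu_i$. By Lemma \ref{lem:pure} we can choose a section $\tau_i$ of $(x_i\nu_i)^{**}$. By Lemma \ref{lem:strict}, the $\C$-module $U^{**}$ becomes a $\D$-module if we let $y_i$ act as $\nu_i^{**}\tau_i$. The action of $y_Q$ then factors through $\nu_Q^{**}$ for every $Q$.

Put $M=\D(X,-)$. Define a map of $\C$-modules $\pi\colon U\to M$ inductively by
\[
\pi(1_X)=1_X,\qquad\pi(a_c)=y_{P^c}\pi(b_c).
\]
Thus $\pi\nu_i=y_i\pi x_i\nu_i$, and so $\pi^{**}\nu_i^{**}\tau_i=y_i^{**}\pi^{**}$. This says that $\pi^{**}\colon U^{**}\to M^{**}$ is $\D$-linear. Let $\rho\colon M\to U^{**}$ be the $\D$-linear map with $\rho(1_X)=\delta(1_X)$. The $\D$-linear maps $\pi^{**}\rho$ and $\delta$ agree on $1_X$, whence
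\begin{equation}\label{eq:retract}
\pi^{**}\rho=\delta\colon M\to M^{**}.
\end{equation}

\smallskip
\emph{Proof of \textup{(a)}.} By (\ref{eq:retract}) and (\ref{eq:descent}), the map $H_0U(Y)\to H_0M(Y)$ is surjective. A class in $H_0U(Y)$ comes from some $g\in\T(Z_\lambda,Y)$, and its image is $g\,\pi(1_{Z_\lambda})$. The definition of $\pi$ shows that $\pi(1_{Z_\lambda})$ satisfies the conditions of Lemma \ref{lem:section} with $\xi=1$, so it is $\sigma_{Z_\lambda}$.

\smallskip
\emph{Proof of \textup{(b)}.} Let $Z$ be any tower over $X$, put $Q=P_Z$, and suppose that $g\colon Z\to Y$ satisfies $g\sigma_Z=0$. Consider the linear map
\begin{align*}
\Phi\colon H_0U(Z)\oplus H_0N_Q&\longrightarrow H_0U(X)\oplus H_0U(A_Q)\oplus H_0U(Y),\\
(h,\theta)&\longmapsto(f_Zh,\ a_Zh-\nu_Q\theta,\ gh).
\end{align*}
Since $\rho$ is $\D$-linear, the element $\zeta=\rho(\sigma_Z)$ of $H_0U(Z)^{**}$ satisfies
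\[
f_Z\zeta=\delta(1_X),\qquad a_Z\zeta=y_Qx_Qa_Z\zeta\in\im\nu_Q^{**},\qquad g\zeta=0.
\]
Hence $\delta(1_X,0,0)\in\im\Phi^{**}$. By (\ref{eq:descent}), there is a solution of $\Phi(h,\theta)=(1_X,0,0)$. Choose $\lambda$ so large that $\theta$ is supported on cells of $U_\lambda$, that $h$ comes from $H_0U_\lambda(Z)=\T(Z_\lambda,Z)$, and that the three equations hold in $H_0U_\lambda$. In view of (\ref{eq:marks}), they say that $f_Zh=f_{Z_\lambda}$, that $a_Zh$ is marked, and that $gh=0$.
\end{proof}

\begin{cor}\label{cor:independent}
If $\ground$ is a field, then $H_0(\C/V)\cong R_{\mathbf x}(\T)\cong L_{\mathbf s}(\T)$ under $\T$. Thus $H_0(\C/V)$ depends only on $V$ and the $\ground$-linear triangulated category $\T$.\qed
\end{cor}

\begin{rem}
Suppose that $V$ consists of the identities of a set $\B$ of objects, so that $\C/V$ is the Drinfeld quotient $\C/\B$. Then $A_P\cong0$, and all morphisms over $X$ between towers are refinements. The towers are the finite composites of morphisms whose cones are sums of objects $P\otimes B$ with $B\in\B$. The colimit in Theorem \ref{thm:main} is then Verdier's.
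\end{rem}

\begin{rem}
The theorem computes homology in all degrees, since $H_n\D(X,Y)=H_0\D(\Sigma^nX,Y)$. It also applies to any flat dg category, and in particular to a dg algebra. Indeed, by (\ref{eq:words}) and its analogues, killing or one-sided localization there gives a full subcategory of the same construction performed on twisted complexes.
\end{rem}

\section{Kernels and equivalences of one-sided localizations}
In this section we draw consequences of Theorem \ref{thm:main}, keeping $\T=H_0\C$. The kernel of an additive functor is the ideal of morphisms that it annihilates. As in \cite{MN}, an ideal $\I$ of $\T$ is \emph{homological} if it is the kernel of a homological functor and $\Sigma\I=\I$. We call it \emph{tensor-closed} if, in addition, $P\otimes v\in\I$ for every $v\in\I$ and every finite complex $P$. Over a field the last condition is automatic.

\begin{cor}\label{cor:kernel}
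A morphism $\phi\colon X\to Y$ of $\T$ vanishes in $H_0(\C/V)$ if and only if $\phi f_Z=0$ for some tower $Z$ over $X$. These morphisms form the smallest tensor-closed homological ideal $\langle V\rangle$ containing $V$.
\end{cor}
\begin{proof}
The first assertion is the colimit formula. The kernel of $\T\to H_0(\C/V)$ contains $V$. It is homological by the Yoneda embedding, and tensor-closed because dg functors preserve $P\otimes-$. Let $\ker F$ be another such ideal. Then $F(v_P)=0$ for all $P$, so $F(f_Z)$ is an epimorphism for every tower. Hence $\phi f_Z=0$ implies $F(\phi)=0$.
\end{proof}

By Lemma \ref{lem:strict}, the next result applies equally to left and right localizations.

\begin{theorem}\label{thm:compare}
Let $V$ and $V'$ be families of morphisms in $\C$.
\begin{enumerate}
\item We have $\C/V\simeq\C/V'$ in $\C\downarrow\dgcat$ if and only if their categories of fractions are isomorphic under $\T$ by a functor commuting with all $P\otimes-$. Every such isomorphism is induced by a quasi-equivalence under $\C$.
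\item We have $\langle V\rangle=\langle V'\rangle$ if and only if $\C/V$ and $\C/V'$ become isomorphic under $\C$ after freely adjoining a family of closed morphisms to each.
\item Let $\Q=\C/\B$ be the Drinfeld quotient by a set of objects $\B$. We have $\C/V\simeq\Q$ in $\C\downarrow\dgcat$ if and only if $\langle V\rangle=\langle1_B:B\in\B\rangle$ and all complexes $\Q(C_i,C_i)\otimes\Q(B_i,B_i)$ are acyclic.
\end{enumerate}
Over a field, the conditions in \textup{(3)} say that every $v_i$ has its source or its target in the thick subcategory generated by $\B$, and that every homological functor annihilating all shifts of the $v_i$ annihilates $\B$.
\end{theorem}
\begin{proof}
(1) Both categories are cofibrant and fibrant under $\C$. An equivalence is therefore represented by a dg functor under $\C$, which induces an isomorphism of the stated kind.

Conversely, let $\phi\colon H_0(\C/V)\to H_0(\C/V')$ be such an isomorphism. The class $\phi(y_i)$ is a right inverse of $x_i$. By (\ref{eq:substitution}) it is represented by a closed strict section, and these sections define a dg functor $\Phi\colon\C/V\to\C/V'$ under $\C$. Both $H_0\Phi$ and $\phi$ commute with $P\otimes-$, so they agree on all $y_P$. After composing with the Yoneda embedding, the uniqueness in Proposition \ref{prop:universal} gives $H_0\Phi=\phi$. Since shifts exist, $\Phi$ is a quasi-equivalence.

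(2) Suppose that the ideals agree, and consider $\C/(V\sqcup V')$. Each $v'\in V'$ is a boundary $dt$ in $\C/V$, so its generator $w'$ can be replaced by the closed generator $w'-t$. Thus $\C/(V\sqcup V')$ is obtained by freely adjoining closed morphisms to $\C/V$, and likewise to $\C/V'$. Conversely, an extension by free closed generators has a retraction, so it does not change the kernel of the functor from $\T$.

(3) Equality of the ideals is necessary by Corollary \ref{cor:kernel}, so assume it. Let $\mathcal E$ be obtained by killing both $V$ and the identities of the objects of $\B$. By the proof of (2), it arises from $\C/V$ by adjoining closed endomorphisms of contractible objects. Each new summand in the decomposition (\ref{eq:words}) for this extension is contractible, so $\C/V\simeq\mathcal E$.

Likewise, $\mathcal E$ arises from $\Q$ by adjoining closed morphisms $B_i\to C_i$. Any two dg functors $\Q\to\mathcal E$ under $\C$ agree on $H_0$ by Proposition \ref{prop:universal}, since the morphisms $y_P$ of $H_0\Q$ are zero. Hence $\Q\simeq\mathcal E$ under $\C$ if and only if the inclusion is a quasi-equivalence. This holds if and only if all the new summands are acyclic.

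Up to a shift, the complexes $\Q(C_i,C_i)\otimes\Q(B_i,B_i)$ are among these summands. Conversely, every new summand has a tensor factor $\Q(C_i,Y)\otimes\Q(X,B_i)$, which is a module over the dg algebra $\Q(C_i,C_i)^{\op}\otimes\Q(B_i,B_i)$. If this algebra is acyclic, its unit is a boundary and the module is a contractible complex. This proves (3).

Over a field, the acyclicity condition says that $B_i$ or $C_i$ is zero in the Verdier quotient $H_0\Q$, that is, lies in the thick subcategory generated by $\B$. This already gives $\langle V\rangle\subseteq\langle1_B:B\in\B\rangle$. The opposite inclusion is the stated condition on homological functors.
\end{proof}

\begin{rem}
Let $V$ consist of two consecutive morphisms $A\to B\to C$ of a triangle. Both vanish in $\C/B$, each has $B$ as its source or target, and $1_B\in\langle V\rangle$ by exactness. So (3) gives $\C/V\simeq\C/B$ over any ring, which is \cite[Corollary 6.3]{CL}.
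\end{rem}

Over a principal ideal domain, tensor-closed ideals can be recognized without reference to the enhancement. The case $\ground=\mathbb Z$ of the following theorem covers all algebraic triangulated categories and all exact functors out of them.

\begin{theorem}\label{thm:ideals}
Let $\ground$ be a principal ideal domain. The following conditions on an ideal $\I$ of $\T=H_0\C$ are equivalent.
\begin{enumerate}
\item $\I$ is the kernel of $\T\to H_0(\C/V)$ for some family $V$.
\item $\I$ is the kernel of a $\ground$-linear exact functor to a $\ground$-linear triangulated category.
\item $\I$ is homological and has the following property. Let $A\xrightarrow{x}B\xrightarrow{v}C\to\Sigma A$ be a triangle with $v\in\I$, and let $n\in\ground$. If $\beta\colon W\to B$ and $g\colon B\to Y$ satisfy $n\beta=0$ and $gx\in n\T(A,Y)$, then $g\beta\in\I$.
\end{enumerate}
In particular, $\langle V\rangle$ depends only on $V$ and the $\ground$-linear triangulated category $\T$.
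\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), embed $H_0(\C/V)$ in the homotopy category of twisted complexes over $\C/V$.

For (2)$\Rightarrow$(3), let $\I=\ker G$ with $G$ exact. It is homological by the Yoneda embedding. If $G(v)=0$, then $G(x)$ has a right inverse. Hence $G(g)$ is divisible by $n$, and $G(g\beta)=0$.

Assume (3), and write $\I=\ker F$ with $F$ homological. By Corollary \ref{cor:kernel} with $V=\I$, it suffices to show that $\I$ is tensor-closed. A finite complex is a direct sum of shifts of $\ground$ and of complexes $P=\Sigma^{-1}\operatorname{Cone}(n\colon\ground\to\ground)$, so we need only consider such a $P$. There are triangles
\[
\Sigma^{-1}X\longrightarrow P\otimes X\xrightarrow{\ \beta_X\ }X\xrightarrow{\ n\ }X,
\]
natural in $X$. Take a triangle as in (3), and let $g\colon B\to Y$ be a cone of $x\beta_A$. Since $gx\beta_A=0$, the morphism $gx$ is divisible by $n$. Also $n\beta_B=0$. Thus $F(g\beta_B)=0$, and
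\[
\im F(\beta_B)\subseteq\ker F(g)=\im F(x\beta_A)=\im\bigl(F(\beta_B)F(P\otimes x)\bigr).
\]
Next, $\ker F(\beta_B)$ is the image of $F(\Sigma^{-1}B)$. It lies in $\im F(P\otimes x)$, because $F(\Sigma^{-1}x)$ is an epimorphism. Together these facts show that $F(P\otimes x)$ is an epimorphism, so $P\otimes v\in\I$.
\end{proof}

\section{Dependence on the enhancement}
We finish by showing that Corollary \ref{cor:independent} extends neither to all ground rings nor to triangulated hulls. In both examples we kill a zero morphism, so that (\ref{eq:words}) is a decomposition of complexes.

\begin{prop}
Let $\KK$ be a field and $\ground=\KK[t]/t^2$. There are a $\ground$-linear triangulated category $\T$, a morphism $v$ in $\T$ and two $\ground$-linear enhancements $\C_1,\C_2$ of $\T$ such that $H_0(\C_1/v)$ and $H_0(\C_2/v)$ are not equivalent under $\T$.
\end{prop}
\begin{proof}
Let $\Lambda_1$ be a flat model over $\ground$ of $\KK[\epsilon]/\epsilon^2$, where $|\epsilon|=1$ and $t$ acts as zero. Let $\Lambda_2=\ground[e]/e^2$ with $|e|=1$ and $de=t$. Take for $\C_m$ the twisted complexes over $\Lambda_m$. The map $\epsilon\mapsto te$ is a quasi-isomorphism of dg $\KK$-algebras, and gives an exact equivalence $H_0\C_1\simeq H_0\C_2$ matching the generators. It is $\ground$-linear because $t$ acts as zero on both sides. For $\C_2$ this holds because its morphism complexes are modules over the graded commutative algebra $\Lambda_2$, in which $t=de$.

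Let $v$ be the zero morphism $\Sigma^3\Lambda_m\to\Lambda_m$. The endomorphism complex of the generator in $\C_m/v$ is $\bigoplus_{n\geq0}\Sigma^{4n}\Lambda_m^{\otimes(n+1)}$. For $m=2$ it is zero in degree $7$. For $m=1$ its homology in degree $7$ contains $\Tor_3^{\ground}(\KK,\KK)\neq0$.
\end{proof}

By the \emph{triangulated hull} of a dg category we mean the homotopy category of its twisted complexes. The next example uses a nonformal dg algebra whose homology is a graded field. This device is borrowed from the examples of nonunique enhancements in \cite{Schlichting, DS, RVdB}.

\begin{prop}
Over the field $\ground=\mathbb F_2(t)$ there are a linear triangulated category $\T$, a morphism $v$ in $\T$ and two enhancements $\C_1,\C_2$ of $\T$ with the following property. No $\ground$-linear exact equivalence between the triangulated hulls of $\C_1/v$ and $\C_2/v$ commutes, up to isomorphism, with the exact functors from $\T$.
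\end{prop}
\begin{proof}
With $u$ central, $|u|=|e|=1$ and $|z|=0$, put
\[
\Lambda=\ground[u^{\pm1}]\langle z,e\rangle/(e^2,\ ez+ze+u),\qquad de=z^2+t,\quad dz=du=0.
\]
The elements $z^n$ and $z^ne$ form a basis over $\ground[u^{\pm1}]$, as one sees by letting $e$ act on $\ground[u^{\pm1}][z]$ as $u\,\partial/\partial z$. The element $z^2$ is central, and $d$ respects the relations. The homology of $\Lambda$ is the commutative graded field $\Gamma=\ground[u^{\pm1}][z]/(z^2+t)$.

Let $\C_m$ consist of the twisted complexes on two objects $B$ and $C$ with no nonzero morphisms between them. The endomorphism algebra of $C$ is $\Gamma$. That of $B$ is $\Gamma$ for $m=1$ and $\Lambda$ for $m=2$. Homology identifies both $H_0\C_m$ with the category $\T$ of finitely generated graded $\Gamma\times\Gamma$-modules, in which every triangle is a sum of trivial ones.

Let $v$ be the zero morphism $\Sigma^{-1}B\to C$. Then $\D_m=\C_m/v$ is obtained by adjoining a closed $w\colon B\to C$ of degree zero. By (\ref{eq:words}), the endomorphisms of $B$ and $C$ are unchanged, $\D_m(C,B)=0$, and $H_*\D_m(B,C)=\Gamma\otimes\Gamma$. Let $\mu\colon\Gamma\otimes\Gamma\to\Gamma$ be the multiplication.

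In $\D_1$ the morphism $q=zw+wz$ satisfies $zq=qz$. So its cone has the diagonal endomorphism $\zeta$ given by $z$ on both terms, and $\zeta^2=t$. Suppose that an equivalence as in the statement exists, and let the cycle $w'\in\D_2(B,C)$ represent the image of $w$. Its class generates the bimodule $\Gamma\otimes\Gamma$, so $\mu[w']\neq0$. The cone of $q'=zw'+w'z$ has an endomorphism $\zeta'$ in the homotopy category which satisfies $\zeta'^2=t$ and, together with $z$ on $B$ and $C$, forms an endomorphism of the triangle on $q'$.

Endomorphisms of this cone are triangular matrices. We write them as triples $(\gamma,\eta,\beta)$ with $\gamma\in\Gamma$, $\eta\in\D_2(B,C)$ and $\beta\in\Lambda$; the differential is
\[
d(\gamma,\eta,\beta)=(0,\ d\eta+\gamma q'+q'\beta,\ d\beta).
\]
Compatibility with the triangle determines the classes of the diagonal entries, so $\zeta'$ has a representative $(z,\eta,z)$. It is closed, so $d\eta=zq'+q'z=w'\,de$. Hence $\eta=w'e+c$ for a cycle $c$. Now
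\[
\zeta'^2+t=(0,\ z\eta+\eta z,\ de)
\]
is the boundary of a triple $(\gamma,\kappa,e+c')$, where $c'$ is a cycle. Comparing the middle entries and using $ez+ze=u$, we find
\[
w'u+zc+cz+\gamma q'+q'c'=d\kappa.
\]
Pass to homology and apply $\mu$. Since $\Gamma$ is commutative, $\mu[q']=0$ and $\mu[zc+cz]=0$. Therefore $\mu[w']u=0$, a contradiction.
\end{proof}

\begin{rem}
Over a principal ideal domain, the kernel of $\T\to H_0(\C/V)$ is independent of the enhancement by Theorem \ref{thm:ideals}. We do not know whether the same holds for the whole category $H_0(\C/V)$.
\end{rem}

\end{document}
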